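\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\va}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\mc}{\mathcal}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Non-uniqueness with data at the initial time]
{Non-uniqueness for the inverse parabolic problem with insulated boundary and data at the initial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a parabolic equation with the homogeneous Neumann boundary condition and a known positive initial value. It has been an open question whether the Dirichlet data of the solution on an arbitrary subboundary determine a time-independent zeroth-order coefficient. We show that they do not. First, for the Laplacian in a planar annulus, we construct two different smooth real coefficients and one smooth positive initial value such that the two solutions coincide, for all time, outside an arbitrarily thin collar of the outer circle. Second, for suitable smooth elliptic operators in every dimension $n\ge2$, we show that even data on the whole boundary do not give uniqueness. The proof adds whispering gallery eigenfunctions one at a time and uses a quadratic interaction to remove the obstruction of the linearized problem.
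\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^n$ be a smooth bounded domain with outer unit normal $\nu$. We fix a uniformly elliptic operator with smooth real coefficients, together with its conormal derivative:
\[
Av=\sum_{j,k=1}^n\pa_j(a_{jk}(x)\pa_kv)-\sum_{j=1}^nb_j(x)\pa_jv,
\qquad \pa_{\nu_A}v=\sum_{j,k=1}^na_{jk}\nu_j\pa_kv .
\]
For $0\le t_0\le T$, we write $u(p)$ for a solution of
\begin{equation}\label{heat}
\left\{\begin{aligned}
&\pa_tu=Au-p(x)u&&\text{in }(0,T)\times\Omega,\\
&\pa_{\nu_A}u=0&&\text{on }(0,T)\times\pa\Omega,\\
&u(t_0,\cdot)=u_0&&\text{in }\Omega .
\end{aligned}\right.
\end{equation}

\noindent{\bf Inverse coefficient problem.}
{\it Let $\Gamma\subset\pa\Omega$ be open and non-empty, and let $u_0>0$ on $\overline\Omega$. Does $u(p)=u(q)$ on $(0,T)\times\Gamma$ force $p=q$?}

\medskip
The following answers are known.
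\begin{itemize}
\item Case $0<t_0<T$: yes, for every $\Gamma$. The method is due to Bukhgeim and Klibanov \cite{BK}, and Imanuvilov and Yamamoto \cite{IY98} proved Lipschitz stability.
\item Case $t_0=T$: yes, for every $\Gamma$, with conditional Lipschitz stability, for solutions with positive initial values (Imanuvilov and Yamamoto \cite[Theorem 1]{IY1}).
\item Case $t_0=0$: yes under additional assumptions. For $n=1$ see Suzuki and Murayama \cite{SM}. Klibanov \cite{K92} reduced the problem in $\R^n$ to a hyperbolic one. In this way \cite[Theorem 2]{IY1} obtains uniqueness for $A=\Delta$ and $n\le3$, if $\Gamma\supset\{x\in\pa\Omega;\,(x-x_0)\cdot\nu\ge0\}$ for some $x_0\notin\overline\Omega$ and $\Omega$ is locally convex along the rest of the boundary. For arbitrary $\Gamma$ and $b_j=0$, uniqueness is proved in \cite{IY2} if the spectral projections of $u_0$ satisfy
\begin{equation}\label{decay}
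\sum_ke^{\vartheta(\la_k)}\|\Pi_{\la_k}u_0\|^2_{L^2(\Omega)}<\infty,
\qquad \lim_{\eta\to\infty}\eta^{-2/3}\vartheta(\eta)=\infty .
\end{equation}
\end{itemize}

The case $t_0=0$ is the usual initial boundary value problem. Klibanov \cite[Section 4.2]{K13} lists uniqueness with data at $t=0$ as a long-standing open problem, and the question above is posed as open in \cite{IY2}. Since heat spreads with infinite speed, one expects the geometric conditions to be an artifact of the hyperbolic method; this view is expressed in \cite[Section 5.1]{IY1}. We prove that they cannot be dropped. From now on $t_0=0$.

\begin{theorem}\label{th1}
Let $0<r_1<r_0<1$ and $A=\Delta$. Let $\Omega\subset\R^2$ be the annulus $\{r_1<|x|<1\}$ or the unit disk. There exist real $p,q,u_0\in C^\infty(\overline\Omega)$ with
\[
p\ne q,\qquad p=q=0\ \text{ for }|x|\le r_0,\qquad u_0\ge\tfrac12,
\]
such that $u(p),u(q)\in C^\infty([0,\infty)\times\overline\Omega)$ and
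\[
u(p)(t,x)=u(q)(t,x)\quad\text{for all $t\ge0$ and all $x\in\overline\Omega$ with $|x|\le r_0$.}
\]
For any given $l$, the functions $p$, $q$ and $u_0-1$ can be taken arbitrarily small in $C^l(\overline\Omega)$.
\end{theorem}

Thus the inverse coefficient problem has a negative answer, for every $T$, when $\Gamma$ is the inner circle of an annulus. In particular, \eqref{decay} cannot be weakened to decay faster than every power of $\la_k$. For variable coefficients, the whole boundary may be observed.

\begin{theorem}\label{th2}
Let $n\ge2$ and $l\ge2$. There exist a smooth bounded domain $\Omega\subset\R^n$, an operator $A$ as above, a positive $u_0\in C^\infty(\overline\Omega)$ and distinct real $p_1,\dots,p_l\in C_0^\infty(\Omega)$ with the following property. The solutions $u(p_1),\dots,u(p_l)$ are smooth on $[0,\infty)\times\overline\Omega$, and they coincide for all $t\ge0$ in a fixed neighborhood of $\pa\Omega$. For $n=2$, one can take an annulus and $A=c(|x|)\Delta$.
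\end{theorem}

We comment on related work. For hyperbolic equations with one measurement, Stefanov and Uhlmann \cite{SU} prove uniqueness under a convex foliation condition. Feizmohammadi and Krupchyk \cite{FK} give uniqueness theorems for sparse, unnormalized spectral data; our proof produces an infinite set of such data which does not determine the potential. On the negative side, Filippas, Laurent and L\'eautaud \cite{FLL} and Liao, L\"u and Zhang \cite{LLZ} construct waves which satisfy a homogeneous boundary condition and vanish on an open set. The examples in \cite{FLL} start from a disk observed on a concentric disk, as in Theorem \ref{th1}. In both works the potential depends on $t$, so that a free function of $(t,x)$ absorbs the errors. Here a single function of $x$ has to serve infinitely many eigenvalue equations, and there is no boundary input to adjust.

Several general ideas are borrowed. Layers of increasing frequency which accumulate on a hypersurface go back to the counterexamples of Cohen and Pli\'s (see \cite[Section 13.6]{H}). Cancelling a slow error by products of fast oscillations is the idea of Nash \cite{N}, and quadratic terms are used in control theory to reach directions missed by the linearization \cite{CC}. Lemma \ref{new} is in the spirit of Gromov's local inversion of underdetermined operators \cite[Section 2.3.8]{G}. Quasimodes attached to Diophantine caustics are classical \cite{L}.

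Section 2 derives Theorem \ref{th1} from an inductive proposition, which is proved in Section 3. Section 4 contains the proof of Theorem \ref{th2}, and Section 5 some remarks.

\section{Proof of Theorem 1}

We construct a potential $p$ and Neumann eigenfunctions $\phi_k$ of $-\Delta+p$ with three properties. Each $\phi_k$ is radial for $|x|\le r_0$. The sum $u_0=\sum\phi_k$ is positive and symmetric under a reflection. The potential $p$ is not symmetric. Then $q$ is the mirror image of $p$. The proof has three steps.

\medskip\noindent{\bf First Step: the inductive proposition.}
We work in logarithmic polar coordinates. Let $\T=\R/2\pi\Z$, with measure $d\theta/2\pi$, and let
\[
0<s_0<s_*<1,\qquad X=(0,s_*)\times\T,\qquad \Delta=\pa_s^2+\pa_\theta^2 .
\]
We fix a non-decreasing $w\in C^\infty[0,s_*]$ with $w=e^{2s}$ on $[0,s_0]$. For each $\la\ge0$ we fix an arbitrary real solution $R^\la$ of $R''+\la e^{2s}R=0$ with $|R(0)|+|R'(0)|=1$, and we take $R^0=1$.

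Functions are real unless stated otherwise. The words \emph{even} and \emph{odd}, and the parts $f_e$, $f_o$ of a function $f$, refer to $\theta\mapsto-\theta$. \emph{Radial} means independent of $\theta$. Supports are described in the variable $s$, and frequencies refer to Fourier series in $\theta$. We set
\[
H^2_*=\{u\in H^2(X);\ \pa_su=0\text{ at }s=s_*\}.
\]
We denote by $\|f\|_l$ the $H^l$-norm of $f(|s|,\theta)$ on the torus $(\R/2s_*\Z)\times\T$. Let $\mc M_\ep$ be the convolution on this torus with a standard rotation invariant mollifier of radius $\ep$. We fix constants $A_l$ such that $\|\mc M_\ep f\|_l\le A_l\ep^{-l}\|f\|_0$.

For $1<\sigma<e^{s_0}$ let $\mc A(\sigma)=\int_{\log\sigma}^{s_*}(w-\sigma^2)^{1/2}ds$. Then
\[
-\mc A'(\sigma)=\arccos(\sigma e^{-s_0})+\int_{s_0}^{s_*}\sigma(w-\sigma^2)^{-1/2}ds .
\]
The right-hand side is analytic for $|\sigma|<e^{s_0}$, and its derivative at $0$ is at most $e^{-s_0}(s_*-s_0-1)<0$. Hence we can fix $0<s_1<s_2<s_0$ such that
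\begin{equation}\label{twist}
\mc A''\ne0\quad\text{on }[e^{s_1},e^{s_2}].
\end{equation}

Given $V$, $\la_k$ and $\phi_k$ for $0\le k\le N$, we write $P_k=\Delta+\la_kw-V$ and
\[
\mc L_0(W,u)=\Big((P_ku_k-W\phi_k)_{0\le k\le N},\ \sum_ku_{k,o}\Big).
\]
This is the linearization of the equations $P_k\phi_k=0$, $\sum\phi_{k,o}=0$. The unknowns satisfy $u_k\in H^2_*$ and have the norm $\|W_e\|_1+\|W_o\|_{L^2}+\sum\|u_k\|_{H^2}$. The right-hand sides $(F,G)$, with $G\in H_*^2$ odd, have the norm $\sum\|F_k\|_{L^2}+\|G\|_{H^2}$.

Let $\La$ be large and $L=\log\La$. A \emph{$\La$-configuration} consists of an integer $0\le N\le\log L$, a point $\xi\in(s_1,s_2]$, numbers
\[
\la_0=0,\qquad \la_{k-1}+1\le\la_k\le\La,\qquad \La^{-1}\le c_k\le1,
\]
and functions $V\in L^2(X)$ and $\phi_0,\dots,\phi_N\in H^2_*$. With $R_k=c_kR^{\la_k}$, we require:
\begin{itemize}
\item[(C1)] $P_k\phi_k=0$ in $X$ and $\sum\|\phi_k\|_{H^2}\le\La$. The sum $U=\sum\phi_k$ is even and $U\ge\La^{-1}$.
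\item[(C2)] On $\{s<\xi\}$ we have $V_e=0$ and $\|V\|_{L^2}+\sum\|\phi_k-R_k\|_{H^2}\le e^{-L^4}$.
\item[(C3)] $\|V_e\|_l\le A_l\La^l$ for all $l\ge1$.
\item[(C4)] $\mc L_0$ has a linear right inverse of norm at most $\La$.
\end{itemize}
Adding the equations in (C1) and taking odd parts, we find
\begin{equation}\label{slave}
V_o=U^{-1}w\sum_k\la_k\phi_{k,o}.
\end{equation}

\begin{proposition}\label{step}
For each integer $K\ge2$ there is $\La(K)$ with the following property. Let $\La\ge\La(K)$ and $\wh\La=e^{L^4}$, and let a $\La$-configuration with $\xi-5/\La>s_1$ be given. Then there is a $\wh\La$-configuration with $\wh N=N+1$, $\wh\xi=\xi-5/\La$ and the same $\la_k,c_k$ for $k\le N$, such that
\begin{equation}\label{incr}
\|\wh V-V\|_{L^2}+\|\wh V_e-V_e\|_K+\sum_{k\le N}\|\wh\phi_k-\phi_k\|_{H^2}+\|\wh\phi_{N+1}\|_{H^2}\le\la_{N+1}^{-K},
\end{equation}
$\la_{N+1}\ge2\La$, and $\|\wh\phi_{N+1,o}\|_{L^2}\ge1/\wh\La$.
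\end{proposition}

\noindent{\bf Second Step: passage to the limit.}

\begin{lemma}\label{limit}
There exist $0=\la_0<\la_1<\cdots$ and $V,\phi_k\in C^\infty(\overline X)$ such that:
\begin{itemize}
\item[(i)] $(\Delta+\la_kw-V)\phi_k=0$ and $\phi_k\in H^2_*$;
\item[(ii)] $V=0$ and $\phi_k=c_kR^{\la_k}$ for $s\le s_1$;
\item[(iii)] $\|V_e\|_l+\|V\|_{H^l}+\|\phi_0-1\|_{H^l}+\sum_{k\ge1}\la_k^l\|\phi_k\|_{H^l}<\infty$ for all $l$;
\item[(iv)] $U=\sum\phi_k$ is even and $U\ge\frac12$, but $V$ is not even.
\end{itemize}
For any one given $l$, the quantity in {\rm(iii)} can be made arbitrarily small.
\end{lemma}

\begin{proof}
For large $\La_0$, the data $N=0$, $\xi=s_2$, $V=0$, $\phi_0=c_0=1$ form a $\La_0$-configuration. Indeed, for (C4) we take $u_o=G$ and $W=\Delta G-F_o$, and solve $\Delta u_e=F_e$ with $u_e=0$ at $s=0$.

We may assume that $\La(K)$ increases to infinity. Put $\La_{N+1}=\exp((\log\La_N)^4)$, and let $K_N$ be the largest $K$ with $\La(K)\le\La_N$. Then $K_N\to\infty$, and $K_0$ is large if $\La_0$ is large. Since $\sum5/\La_N<s_2-s_1$ for large $\La_0$, we can apply Proposition \ref{step} successively with $K=K_N$.

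By \eqref{incr} and $\la_{k+1}\ge2\la_k$, the potentials converge in $L^2$, their even parts converge in every norm $\|\cdot\|_l$, and each $\phi_k$ converges in $H^2$. The limits satisfy (i), (ii), \eqref{slave} and
\[
\|V_e\|_{K_0}+\|\phi_0-1\|_{H^2}\le2\la_1^{-K_0},\qquad
\|\phi_k\|_{H^2}\le2\la_k^{-K_{k-1}}\quad(k\ge1).
\]
Moreover $U$ is even and $U\ge\frac12$. By \eqref{slave}, $V\in H^2$. If $V\in H^l$ with $l\ge2$, then elliptic regularity gives
\[
\|\phi_0-1\|_{H^{l+2}}\le C(\|V\|_{H^l}+\|\phi_0-1\|_{H^2}),\qquad
\|\phi_k\|_{H^{l+2}}\le C\la_k^l\|\phi_k\|_{H^2}\quad(k\ge1).
\]
Near $s=0$ these bounds follow from (ii). Then $V\in H^{l+2}$ by \eqref{slave}. This proves (iii) and the last assertion.

Finally, $\|\phi_{1,o}\|_{L^2}\ge\La_1^{-1}-2\La_1^{-2}>0$. If $V$ were even, then $\phi_{1,o}$ would solve the equation in (i) and vanish for $s<s_1$. This contradicts unique continuation.
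\end{proof}

\noindent{\bf Third Step: return to $\Omega$.}
Take $w=e^{2s}$ and $s_*$ with $e^{-s_*}>r_0$. Dilate $\Omega$ by the factor $e^{s_*}$ and write $x=e^s(\cos\theta,\sin\theta)$, so that $\Delta_x=w^{-1}(\pa_s^2+\pa_\theta^2)$. For the annulus, let $R^\la$ satisfy the Neumann condition on the inner circle. For the disk, let it be a multiple of the Bessel function $J_0(\sqrt\la\,|x|)$. In both cases each derivative of $R^\la$ on $\overline\Omega$ is bounded by a power of $1+\la$.

We extend $V$ by $0$ and $\phi_k$ by $c_kR^{\la_k}$ to $\Omega$, and set
\[
p=V/w,\qquad q(s,\theta)=p(s,-\theta),\qquad u_0=U .
\]
Then $p\ne q$. Since $U$ is even, the solutions of \eqref{heat} are
\begin{equation}\label{series}
u(p)=\sum_ke^{-\la_kt}\phi_k(s,\theta),\qquad u(q)=\sum_ke^{-\la_kt}\phi_k(s,-\theta).
\end{equation}
They are smooth by (iii), and they coincide for $s\le s_1$ by (ii). Undoing the dilation, we obtain Theorem \ref{th1}. \hfill$\blacksquare$

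\section{Proof of Proposition 2.1}

The proof has seven steps and rests on three facts.
\begin{itemize}
\item[(i)] The linearized equations for $\phi_0,\dots,\phi_N$ have solutions which decay rapidly to the left of a thin layer, up to errors $\mu R_k'$ with one odd function $\mu$ (Lemma \ref{old}).
\item[(ii)] There is a new approximate eigenfunction whose caustic lies in this layer. Its errors can be removed by even potentials (Lemma \ref{new}).
\item[(iii)] By \eqref{slave}, the new eigenfunction creates an oscillating odd potential. Its interaction with a suitable oscillating even potential produces any prescribed $\mu R_k'$ (Lemma \ref{bilinear}).
\end{itemize}

We fix $K$ and set
\[
M=\La^{10},\qquad d=M^{-2},\qquad B=e^{L^2},\qquad m=\lfloor e^{L^3}\rfloor .
\]
A number $h\asymp1/m$ is chosen in the First Step. All estimates are for $\La\to\infty$, uniformly in the configuration. Constants may depend on $K$ and $w$. We call a quantity
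\begin{itemize}
\item \emph{slow} if it is $O(h^{-\ep})$ for every $\ep>0$;
\item \emph{moderate} if it is $O(h^{-C})$ for some $C$;
\item \emph{negligible} if it is $O(h^l)$ for every $l$.
\end{itemize}
The sign $\equiv$ means equality up to a negligible error, in operator norm for operators. Powers of $\La$ and $B$ are slow, $1/\wh\La$ and $e^{-cM}$ are negligible, and $\La^{C(N+1)^2}\le B$.

\medskip\noindent{\bf First Step: the caustic.}
By (C1), (C3) and \eqref{slave}, $|V|\le C\La^3$. Elliptic regularity and \eqref{slave} show that each derivative of $V$ and $\phi_k$ is bounded by a power of $\La$ on $\{s\ge s_1\}$. Take a cut-off $\chi(s)$ which is $0$ for $s\le\xi-1/\La$ and $1$ for $s\ge\xi$. We replace $V$ by $\chi V$ and $\phi_k$ by $\chi\phi_k+(1-\chi)R_k$, and keep the notation.

By (C2) these changes are negligible, and $V_e$ is unchanged. All derivatives of $V$, $\phi_k$ and $1/U$ are now slow on $X$, and $U$ is still even. We have $P_k\phi_k\equiv0$, and
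\[
V=0,\qquad\phi_k=R_k\qquad\text{in the \emph{free region} }\{s\le\xi-1/\La\}.
\]

We recall the standard asymptotics at a simple turning point, which follow from \cite[Chapter 11, Theorem 3.1]{O}. Let $\sigma$ lie in a compact subset of $(1,e^{s_0})$ and put $\rho=\log\sigma$. Let $J$ satisfy
\[
J''+h^{-2}(w-\sigma^2)J=0,\qquad J'(0)=0<J(0),\qquad\|J\|_{L^2(0,s_*)}=1 .
\]
Then $-J'(s_*)$ is a positive multiple of $\sin(\mc A(\sigma)/h-\pi/4)+O(h)$. If $J'(s_*)=0$ and $J$ has $l$ zeros, then
\begin{equation}\label{BS}
\mc A(\sigma)/h=\pi(l+\tfrac14)+O(h).
\end{equation}
With $\delta=c\,h^{2/3}$ for a small fixed $c>0$, we also have
\begin{equation}\label{airy}
\begin{aligned}
&J\asymp h^{-1/6},\quad |J'|\le Ch^{-5/6}&&\text{for }|s-\rho|\le\delta,\\
&J^2+d^{-1}h^2J'^2\asymp d^{-1/2}&&\text{for }d/4\le s-\rho\le3d .
\end{aligned}
\end{equation}

There is $\sigma_0$ with $\log\sigma_0\in[\xi-3/\La,\xi-2/\La]$ such that
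\begin{equation}\label{dio}
\operatorname{dist}(j\mc A'(\sigma_0),\pi\Z)\ge\La^{-2}j^{-2}\qquad(j\in\Z\setminus\{0\}).
\end{equation}
Indeed, by \eqref{twist} the available values of $\mc A'$ fill an interval of length at least $c/\La$, and the excluded ones have measure $O(\La^{-2})$. The function $\mc A(\sigma)/\sigma$ has a negative derivative. By the intermediate value theorem, we can therefore fix $h$ such that $\sigma=hm=\sigma_0+O(1/m)$ and $J'(s_*)=0$. From now on $J$ and $\rho=\log(hm)$ refer to this choice, and
\[
I=[\rho-3d,\rho+3d],\qquad I_-=[\rho-2d,\rho-d],\qquad I_+=[\rho+d,\rho+2d].
\]
Note that $\delta\ll d\ll1/M\ll1/\La$.

Let $\Pi_b$ be the projection onto the frequencies $m+j$ with $|j|\le h^{-1/20}$. On its range consider $P^0=\Delta+h^{-2}w$ with Neumann conditions at both ends. We claim:
\begin{equation}\label{gap}
\text{the only eigenvalue of $P^0$ in $[-h^{-17/20},h^{-17/20}]$ is $0$, and it is simple.}
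\end{equation}
Its eigenfunction is $\Phi^0=Je^{im\theta}$. To prove \eqref{gap}, write an eigenvalue in this interval as $(\sigma/h)^2-(m+j)^2$, where $\sigma$ satisfies \eqref{BS}. Then $\sigma/h=m+j+O(h^{3/20})$. Subtracting \eqref{BS} for $\sigma$ and for $hm$ gives $j\mc A'(\sigma_0)\in\pi\Z+O(h^{3/20})$. By \eqref{dio}, $j=0$. The two radial eigenfunctions then have equally many zeros, so $\sigma=hm$.

\medskip\noindent{\bf Second Step: a moment problem.}

\begin{lemma}\label{products}
Let $I'\subset I$ be an interval of length $d/2$, let $|j|\le1/d$, and let $v_0,\dots,v_N$ be real solutions of $v_k''+(\la_ke^{2s}-j^2)v_k=0$. Then
\[
\max_k\|v_k\|_{C^1(I)}\le\La^{C(N+1)^2}\Big\|\sum_kR_kv_k\Big\|_{L^2(I')}.
\]
\end{lemma}

\begin{proof}
In this proof, $\lesssim$ and $O(\cdot)$ allow a factor $\La^{C(N+1)^2}$. Normalize the left-hand side to $1$. Put $y_k=R_kv_k$, $Y=\sum y_k$ and $\ep=\|Y\|_{L^2(I')}$. We may assume $\ep\le1$, and must prove $1\lesssim\ep$. By the equations, the derivatives of $y_k$ of order at most $16(N+1)$ are $O(1)$. The Landau--Kolmogorov inequalities on $I'$, whose constants up to order $l$ are at most $(Cl/d)^{Cl}$, give first $\sup_{I'}|Y|\lesssim\ep^{2/3}$ and then $\|Y\|_{C^{4N+4}(I')}\lesssim\ep^{1/2}$.

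Omit the index $k$ and put $z=Rv'-R'v$. Direct differentiation gives $z'=j^2y$ and
\begin{gather}
2Rv'=y'+z,\qquad2R'v=y'-z,\qquad2R'v'=y''-(j^2-2\la e^{2s})y,\label{p1}\\
z^2+4\la e^{2s}y^2=y'^2-2yy''+2j^2y^2,\label{p2}\\
y'''-2j^2y'+j^2z+4\la e^{2s}(y'+y)=0.\label{p3}
\end{gather}
Let $\pa=d/ds$ and $H=-\frac14e^{-2s}(\pa^2-j^2)^2$. Differentiating \eqref{p3}, we get $Hy=\la(\pa+1)(\pa+2)y$. Since $H\pa=(\pa+2)H$, it follows that $H^ry=\la^r(\pa+1)\cdots(\pa+2r)y$. Hence
\[
\sum_k\la_k^r(\pa+1)\cdots(\pa+2N)y_k=(\pa+2r+1)\cdots(\pa+2N)H^rY,\qquad0\le r\le N .
\]
The inverse of this Vandermonde matrix is $O(1)$. Thus $(\pa+1)\cdots(\pa+2N)y_k=O(\ep^{1/2})$ in $C^3(I')$. For $k\ge1$, variation of constants gives numbers $b_l=O(1)$ such that, in $C^3(I')$,
\[
y=\sum_{l=1}^{2N}b_le^{-ls}+O(\ep^{1/2}),\qquad
z=b_0-j^2\sum_{l=1}^{2N}l^{-1}b_le^{-ls}+O(\ep^{1/2}).
\]
Here and below we use that, by Lagrange interpolation, the coefficients of a polynomial in $e^{-s}$ of degree at most $4N$ are $\lesssim$ its supremum on $I'$. The constant term in \eqref{p2} gives $b_0^2+4\la b_1^2\lesssim\ep^{1/2}$. The coefficients in \eqref{p3} give
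\[
|j^2b_0-4\la b_2|\lesssim\ep^{1/2},\qquad
|l^{-1}(l^2-j^2)^2b_l+4\la(l+1)b_{l+2}|\lesssim\ep^{1/2}\quad(1\le l\le2N-2).
\]
Since $\la\ge1$, all $b_l$ are $O(\ep^{1/4})$. So $\|y_k\|_{C^2(I')}\lesssim\ep^{1/4}$ for $k\ge1$, and then also for $y_0=Y-\sum_{k\ge1}y_k$. By \eqref{p2} and \eqref{p1},
\[
(|R_k|+|R_k'|)(|v_k|+|v_k'|)\lesssim\ep^{1/4}\quad\text{on }I'.
\]
As $\la_ke^{2s}R_k^2+R_k'^2$ is non-decreasing and $R_0=c_0$, we have $|R_k|+|R_k'|\ge c\La^{-2}$. The equation for $v_k$ carries the resulting bound from $I'$ to $I$, because $|j|d\le1$. Hence $1\lesssim\ep^{1/4}$.
\end{proof}

Let $F_0,\dots,F_N\in L^2$ be supported in $I$ and have frequencies $|j|\le1/d$. We define linear operators $\mc S_\pm F=(W,u)$ such that
\begin{equation}\label{moment}
P_ku_k-WR_k=F_k,\qquad \|W\|_K+\sum\|u_k\|_{H^2}\le\La^{C(N+1)^2}\sum\|F_k\|_{L^2}.
\end{equation}
The function $W$ will be supported in $I_\pm$, and $u$ in the convex hull of $I_\pm\cup\operatorname{supp}F$.

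We treat each coefficient of $\cos j\theta$ and $\sin j\theta$ separately. A solution with the stated support exists if $\int(F_k+WR_k)v_k\,ds=0$ for all $k$ and all $v_k$ as in Lemma \ref{products}. Take $W=\chi\sum R_k\wt v_k$, where the $\wt v_k$ are such solutions and $\chi\ge0$ is a cut-off in $I_\pm$ equal to $1$ on its middle half. The conditions form a Gram system for $(\wt v_k)$, whose inverse is bounded by Lemma \ref{products}. This gives \eqref{moment}. The operators $\mc S_\pm$ preserve even, odd and radial functions.

\medskip\noindent{\bf Third Step: the linearized equations for $\phi_0,\dots,\phi_N$.}
Let $\omega=1+e^{M(\rho-s)}$. Let $\mc X_0$ be the space of $(W,u)$ with $W_e$ supported in $\{s\ge\rho-3d\}$, and let $\mc Y_0$ be the space of $(F,G)$. We give them the norms
\[
\|W_e\|_K+\|\omega W_o\|_{L^2}+\sum\|\omega u_k\|_{H^2},\qquad
\sum\|\omega F_k\|_{L^2}+\|\omega G\|_{H^2}.
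\]
Let $\mc E_0\subset\mc Y_0$ consist of all $(F,0)$ with $F$ even and supported in $I$. Let $\mc H$ be the space of odd $\mu\in H^1(X)$ supported in $I_+$, and put $\iota\mu=((\mu R_k')_k,0)$.

\begin{lemma}\label{old}
There are linear operators $\mc R_0:\mc Y_0\to\mc X_0$ and $\Pi:\mc Y_0\to\mc H$ of norm $O(B)$ such that $\mc L_0\mc R_0+\iota\Pi\equiv1$. If $y\in\mc E_0$, then $\Pi y=0$, both components of $\mc R_0y=(W,u)$ are even, and $W$ is supported in $I_-$.
\end{lemma}

We first record three tools, which are also used later.

(a) \emph{A Carleman estimate.} For $\la\ge0$, $M'\ge1$ and $v\in C_0^\infty((-1,s_0)\times\T)$, integration by parts and the Poincar\'e inequality give, in $L^2$,
\begin{align*}
\|e^{M's}(\Delta+\la e^{2s})e^{-M's}v\|^2
&=\|(\Delta+M'^2+\la e^{2s})v\|^2+4M'^2\|\pa_sv\|^2+4M'\la\|e^sv\|^2\\
&\ge cM'^2\|v\|^2 .
\end{align*}
By duality, $\Delta+\la e^{2s}$ has a right inverse on this cylinder which is bounded by $C/M'$ in the norm $\|e^{-M's}\cdot\|_{L^2}$. We take the solution of least norm, so that this inverse commutes with the reflection.

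(b) \emph{High frequencies.} Let $D\ge1$, and let $\mc K$ be the Neumann inverse of $\Delta$ on functions on $X$ with frequencies $|j|>D$. Let $\psi(s)$ satisfy $|\psi'|\le D/2$. Multiplying the equation by $e^{2\psi}\mc KF$ and integrating, we get
\[
D\|e^\psi\nabla\mc KF\|_{L^2}+D^2\|e^\psi\mc KF\|_{L^2}\le C\|e^\psi F\|_{L^2}.
\]

(c) \emph{Elimination of the odd potential.} In the equation $\mc L_0(W,u)=(F,G)$ we can reduce to $G=0$ by subtracting $G$ from $u_0$. Put
\[
(\mc Vu)_k=(\la_kw-V)u_k,\qquad(\mc PF)_k=F_k-\phi_kU^{-1}\sum_lF_{l,o}.
\]
Then $\sum_k(\mc PF)_k$ is even, and $\|\mc{PV}\|\le C\La^5$ in $L^2$ with any radial weight. Let $\mc K$ be a right inverse of $\Delta$ which commutes with the reflection and has norm $o(\La^{-5})$. Then
\begin{equation}\label{recipe}
u=\sum_{r\ge0}(-\mc{KPV})^r\mc{KP}F,\qquad W=-U^{-1}\sum_k(F-\mc Vu)_{k,o}
\end{equation}
satisfy $u=\mc{KP}(F-\mc Vu)$. Hence $\mc L_0(W,u)=(F,0)$, and $W$ is odd. Bounds in $H^2$ follow by elliptic regularity.

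\begin{proof}[Proof of Lemma \ref{old}]
Each operation below costs at most a factor $\La^{C(N+1)^2}$.

\emph{High frequencies.} Let $F$ be supported in $I$, with frequencies $|j|>1/d$. Apply \eqref{recipe} with $\mc K$ from (b), after multiplying $\mc P$ by the indicator of the free region. The coefficients are then radial. With $\psi=|s-\rho|/(2d)$ we see that $u$ and $\nabla u$ are negligible for $|s-\rho|\ge1/(2M)$. Cutting off, we solve $\mc L_0(W,u)\equiv(F,0)$ with support in $|s-\rho|\le1/M$, where $\omega\asymp1$. If $F$ is even, then $u$ is even and $W=0$.

\emph{Even low frequencies.} For even $F$ supported in $I$, with $|j|\le1/d$, we use $\mc S_-$. Together with the previous case, this defines $\mc R_0$ on $\mc E_0$.

\emph{Odd low frequencies.} For odd $F$ supported in $I_+$, with $|j|\le1/d$, let $(W,u)=\mc S_+F$ and $\beta=U^{-1}\sum u_k$. Since $P_k(\beta R_k)=(\Delta\beta)R_k+2(\pa_s\beta)R_k'$, we have
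\[
\mc L_0\big(W-\Delta\beta,\ (u_k-\beta R_k)_k\big)+\iota(2\pa_s\beta)=(F,0).
\]
Thus all sources $(F,0)$ supported in $I_+$ are treated.

\emph{General sources.} We may assume $G=0$. Take the right inverse in (C4) and apply $\mc M_{\La^{-3}}$ to its component $W_e$. This and the cut-off of the First Step cause an error of norm $O(1/\La)$, which a Neumann series removes. So $\mc L_0z^1=(F,0)$ has a solution $z^1=(W^1,u^1)$ with
\begin{equation}\label{outer}
\|W^1_e\|_K+\|W^1_o\|_{L^2}+\sum\|u_k^1\|_{H^2}\le\La^C\sum\|F_k\|_{L^2}.
\end{equation}
Next apply \eqref{recipe} with $\mc K$ from (a), where $\la=0$ and $M'=M$, after multiplying $\mc P$ by the indicator of $(0,\rho+2/M)$. This gives a solution $z^2=(W^2,u^2)$ on $\{s<\rho+1/M\}$ with the weighted bounds. Let $\chi(s)$ pass from $0$ to $1$ inside $I_+$. Then
\[
\mc L_0(\chi z^1+(1-\chi)z^2)=(F,0)+([\Delta,\chi](u^1-u^2),0),
\]
and the last term is supported in $I_+$. We use this construction on the kernel of the projection $(F,G)\mapsto(1_IF_e,0)$ onto $\mc E_0$.
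\end{proof}

\noindent{\bf Fourth Step: the new approximate eigenfunction.}
We need some freedom to move the new eigenvalue. Fix $\chi_0(s)\ge0$, a bump function of height $1$ and scale $\delta$, supported in $(\rho-\delta,\rho)$. For $0\le\tau\le h^{3K+2}$ we solve
\[
(W,u)=\mc S_-\big((\tau\chi_0R_k+(\tau\chi_0+W)u_k)_k\big)
\]
by contraction, among radial functions supported in $[\rho-2d,\rho]$. Put $V_\tau=\tau\chi_0+W$ and $\phi_k^\tau=u_k$. Then
\begin{equation}\label{radial}
(P_k-V_\tau)(\phi_k+\phi_k^\tau)=P_k\phi_k,\qquad\|V_\tau\|_K+\sum\|\phi^\tau_k\|_{H^2}\le h^{2K+1}.
\end{equation}
The solution is smooth in $\tau$, and $\pa_\tau V_\tau-\chi_0$ is slow and supported in $I_-$.

Let $|E|\le\|V\|_{L^\infty}+1$. By \eqref{gap}, the self-adjoint operator $\Pi_b(P^0+Ew-V-V_\tau)\Pi_b$ has exactly one eigenvalue of modulus less than $h^{-4/5}$, and it is simple. Its derivative in $E$ is at least $1$, and it changes sign in this range of $E$. So it vanishes at a smooth function $E=E(\tau)$. Put $\la=h^{-2}+E$, and let
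\[
\Phi=\sum_{|j|\le h^{-1/20}}y_j(s)e^{i(m+j)\theta}
\]
be the complex eigenfunction with $\Phi-\Phi^0\perp\Phi^0$.

Let $D_m=-i\pa_\theta-m$. For $l\ge0$, the function $D_m^l(\Phi-\Phi^0)$ is orthogonal to $\Phi^0$. By \eqref{gap} its $L^2$-norm is at most $h^{17/20}\|D_m^l((V+V_\tau-Ew)\Phi)\|_{L^2}$. The $\theta$-derivatives of $V$ are slow, so induction on $l$ gives
\begin{equation}\label{close}
\|y_0-J\|_{L^2}+\sum_{j\ne0}|j|^l\|y_j\|_{L^2}=O(h^{4/5})\quad\text{for every }l.
\end{equation}
In particular $(1-\Pi_b)(V\Phi)\equiv0$. In the free region we have exactly
\begin{equation}\label{ode}
y_j''+(\la w-V_\tau-(m+j)^2)y_j=0,\qquad y_j'(0)=0 .
\end{equation}
For $s\le\rho-d/8$ the coefficient of $y_j$ is at most $-cd/h^2$. Hence $\Phi$ is negligible in $H^2$ on $\{s\le\rho-d/4\}$, which contains $I_-$. By \eqref{airy} and \eqref{close},
\[
E'(\tau)\int_Xw|\Phi|^2=\int_X(\pa_\tau V_\tau)|\Phi|^2\asymp h^{1/3}.
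\]
So $\la$ sweeps an interval of length at least $h^{3K+3}$. The Neumann operator $w^{-1}(-\Delta+V)$ on $X$ does not depend on $\tau$ and has $O(h^{-2})$ eigenvalues below $2h^{-2}$. We fix $\tau$ such that $\la$ has distance at least $h^{3K+6}$ from them.

We now write $V^\flat$ for $V$, and rename $V^\flat+V_\tau$ and $\phi_k+\phi_k^\tau$ as $V$ and $\phi_k$. Then
\begin{equation}\label{resolvent}
\text{the Neumann inverse of $\Delta+\la w-V^\flat$ is moderate from $L^2(X)$ to $H^2(X)$.}
\end{equation}
Lemma \ref{old} and \eqref{outer} remain valid. Indeed, $\mc L_0$ changes by an operator $\mc L'$ of norm $O(h)$ which maps even elements into $\mc E_0$, and we compose $\mc R_0$ and $\Pi$ with $(1+\mc L'\mc R_0)^{-1}$.

Let $\va$ be the product of $\operatorname{Re}((1-i)\Phi)$ with a cut-off which is $0$ for $s\le\rho-d/2$ and $1$ for $s\ge\rho-d/4$. Thus $\va$ is close to $J(\cos m\theta+\sin m\theta)$. With $P=\Delta+\la w-V$, we have
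\[
P\va\equiv0\ \text{ in }X,\qquad P\va=0\ \text{ for }\rho\le s\le\rho+3d,\qquad\va=0\ \text{ on }I_- .
\]

\noindent{\bf Fifth Step: the linearized equation for $\va$.}

\begin{lemma}\label{new}
For $F_*\in L^2(X)$ there exist $v\in H^2_*$ and an even $W$ supported in $[\rho,\rho+\delta]$, both linear in $F_*$, such that
\[
Pv-W\va=F_*,\qquad\|W\|_K+\|\omega v\|_{H^2}\le h^{-C}\|\omega F_*\|_{L^2}.
\]
The same statement holds with $\omega$ replaced by $1$.
\end{lemma}

\begin{proof}
By \eqref{resolvent} we can solve $Pv^1=F_*$ on $\{s>\rho\}$. By (a), with $M'=M$ or $M'=1$, and since $V_\tau=o(1)$, we can solve $Pv^2=F_*$ on $\{s<\rho+1/M\}$ with the required bound. We glue $v^1$ and $v^2$ by a cut-off in the middle third of $(\rho,\rho+\delta)$. In this interval $P(v^1-v^2)=0$. By interior regularity, every derivative of the gluing error is therefore moderate, relative to the norm of $F_*$. It remains to solve $Pv-W\va=F$ for such a smooth $F$, supported in the middle third.

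We work in $\rho<s<\rho+\delta$, where $V=0$. Put $\Psi=\va_e+i\va_o$ and $\wt F=F_e+iF_o$. Then $P\Psi=0$, so
\[
\mathbf j=(j_s,j_\theta)=\operatorname{Im}(\overline\Psi\nabla\Psi)
\]
is divergence free. Moreover $j_s$ is odd and $j_\theta$ is even. The coefficient in \eqref{ode} is $O(\delta^{-2})$ here, so $|y_j|+\delta|y_j'|\le C\delta^{-1/2}\|y_j\|_{L^2}$. The same bound holds for $y_0-J$, with the additional term $C\delta^2|E|h^{-1/6}$. By \eqref{airy} and \eqref{close}, the difference $\Theta=\Psi-Je^{im\theta}$ satisfies
\[
|\Theta|+\delta|\pa_s\Theta|+h|\pa_\theta\Theta|\le Ch^{1/2}J .
\]
Consequently
\[
|\Psi|\asymp h^{-1/6},\qquad j_\theta\asymp h^{-4/3},\qquad j_s/j_\theta=O(h^{5/6})=o(\delta).
\]
Since $j_s$ is odd, there is a single-valued even function $\psi$ with $\nabla\psi=(j_\theta,-j_s)$. Its level curves through $\operatorname{supp}F$ are closed graphs over $\T$ which stay at distance at least $\delta/4$ from the ends of the interval. In the coordinates $(\psi,\theta)$ we have $\mathbf j\cdot\nabla=j_\theta\pa_\theta$. The right-hand side of
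\[
2\,\mathbf j\cdot\nabla\alpha=\operatorname{Im}(\overline\Psi\wt F)
\]
is odd. Integrating along the level curves from $\theta=0$, we therefore obtain a periodic even solution $\alpha$ with compact support in the interval.

Now $\operatorname{Im}(\overline\Psi P(\alpha\Psi))=2\,\mathbf j\cdot\nabla\alpha$, so $W=(P(\alpha\Psi)-\wt F)/\Psi$ is real. The reflection conjugates $\Psi$ and $\wt F$, so $W$ is even. Adding the real and imaginary parts of $P(\alpha\Psi)-W\Psi=\wt F$ gives $P(\alpha\va)-W\va=F$. All derivatives of $\Psi$, $1/\Psi$ and $1/j_\theta$ are moderate, which proves the bounds.
\end{proof}

Let $\mc X=\mc X_0\times H^2_*$ and $\mc Y=\mc Y_0\times L^2$, where the new components carry the weight $\omega$. Let $\mc E=\mc E_0\times L^2$ and
\[
\mc L(W,u,v)=(\mc L_0(W,u),\ Pv-W\va).
\]
We regard $\iota$ as a map into $\mc Y$, and let $\Pi$ act on the first factor of $\mc Y$.

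Given $y=(y_0,F_*)$, let $(W^1,u^1)=\mc R_0y_0$. Let $(W^2,v)$ be given by Lemma \ref{new} for the source $F_*+W^1\va$. Let $(W^3,u^3)=\mc R_0((W^2\phi_k)_k,0)$. The last source lies in $\mc E_0$, so $W^3\va=0$. Hence $\mc Ry=(W^1+W^2+W^3,u^1+u^3,v)$ defines a moderate operator with
\begin{equation}\label{inverse}
\mc{LR}+\iota\Pi\equiv1,\qquad\Pi\mc E=0 .
\end{equation}
If $y_0=0$, then the components $W$ and $u$ of $\mc Ry$ are even. If instead we take $(W^1,u^1)$ from \eqref{outer} and use Lemma \ref{new} without weight, then a Neumann series shows:
\begin{equation}\label{unweighted}
\text{$\mc L$ has a moderate right inverse in the unweighted norms of (C4).}
\end{equation}

\noindent{\bf Sixth Step: the quadratic interaction.}
For $z=(W,u,v)$ put $\mc Tz=(0,v_o,0)$. Let $\mc B$ be the symmetric bilinear map with $\mc B(z,z)=((Wu_k)_k,0,Wv)$. Both are bounded from $\mc X$ to $\mc Y$, since $H^2\subset L^\infty$.

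\begin{lemma}\label{bilinear}
There exist a moderate $z_*\in\mc X$ and moderate linear maps $Z,Z_1:\mc H\to\mc X$ such that $\mc Lz_*\equiv-(0,\va_o,0)$, $\mc LZ\equiv0$ and
\[
\mc TZ\mu-2\mc B(z_*,Z\mu)-\mc B(Z\mu,Z\mu)+\mc LZ_1\mu=\iota\mu+\mc D\mu+\mc Q(\mu).
\]
Here $\mc D:\mc H\to\mc Y$ is linear with $\|\mc D\|\le B^{-2}$, and $\mc Q:\mc H\to\mc E$ is a polynomial of degree two with moderate coefficients.
\end{lemma}

\begin{proof}
\emph{Waves.} In $\rho+d/4<s<\rho+3d$ we have $V=0$ and $\phi_k=R_k$. There let $S'=(h^{-2}w-m^2)^{1/2}$, and for $\gamma\in\Z^2$ put
\[
e_\gamma=e^{i(\gamma_1S(s)+\gamma_2m\theta)},\qquad\zeta=(\zeta_1,\zeta_2)=(\gamma_1S',\gamma_2m).
\]
A \emph{wave of order $r$} is a sum $f=\sum f_\gamma e_\gamma$ over a fixed finite set, such that all derivatives of $h^{-r}f_\gamma$ are slow. We write $O_r$ for such a sum, and $\av f=f_{(0,0)}$ for its \emph{mean}. The mean commutes with differentiation. For waves which depend linearly on $\mu$, all bounds are proportional to $\|\mu\|_{H^1}$.

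For $\gamma\ne0$, the function $h^2|\zeta|^2$ and its reciprocal are slow with all derivatives, and
\[
\Delta(f_\gamma e_\gamma)=(-|\zeta|^2f_\gamma+2i\zeta\cdot\nabla f_\gamma+i(\operatorname{div}\zeta)f_\gamma+\Delta f_\gamma)e_\gamma .
\]
Repeated division by $|\zeta|^2$ therefore inverts $\Delta$, and likewise $P_k$, on waves of mean zero, up to negligible errors. These inverses raise the order by $2$ and preserve supports and parity. They can be used as $\mc K$ in \eqref{recipe}. We truncate such asymptotic series at a number of terms which tends to infinity sufficiently slowly, so that all maps remain linear.

By the Liouville--Green expansion, \eqref{ode} has a basis of solutions which consists of $a_je^{iS}$ and its conjugate. Here $1/a_j$ and $(1+|j|)^{-l}\pa_s^la_j$ are slow, uniformly in $j$. For $j=0$ this basis differs by $O_1$ from the corresponding basis for the equation of $J$. Hence \eqref{close} gives
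\begin{equation}\label{wave}
\va=J(\cos m\theta+\sin m\theta)+O_{1/2},\qquad J=a_Je^{iS}+\overline{a_J}e^{-iS},
\end{equation}
where only $\gamma\in\{\pm1\}^2$ occur in $\va$. By \eqref{airy}, $a_J$ and $1/a_J$ are slow with all derivatives. For these four values of $\gamma$ we have $|\zeta|^2=h^{-2}w$.

\smallskip\emph{Construction of $z_*$.} We first solve $\mc L_0(Y,g)\equiv(0,-\va_o)$ with $Y$ odd. Let $\chi_1$ be a cut-off in $(\rho+d/4,\rho+3d)$ which equals $1$ on $[\rho+d/2,\rho+5d/2]$. For the part $\chi_1\va_o$ we use (c) in the class of waves.

For the part $(1-\chi_1)\va_o$ we use (c) with $\mc K$ from (b), where $D=m/2$, and we let $\mc K$ vanish on the frequencies $|j|\le m/2$. The $r$-th term in \eqref{recipe} is $O(h^{r-C})$ in the norm with weight $\omega$. The coefficients have slow $\theta$-derivatives, so each term is negligible outside the frequencies $||j|-m|\le m/4$. Hence the equation holds up to a negligible error. By the weighted estimate in (b), this part of $(Y,g)$ is negligible in $L^2$ within distance $d/4$ of $I_+$.

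Near $I_+$ we may therefore regard $Y$ and $g_k$ as odd waves of orders $-2$ and $0$, with $\gamma\in\{\pm1\}^2$, such that $P_kg_k\equiv YR_k$ and $\sum g_k=-\va_o$. We set
\[
z_*=(Y,g,0)+\mc R(0,0,Y\va).
\]

\emph{Construction of $Z$.} Let $\wt\mu=\mc M_{B^{-3}}\mu$ and $\beta^0=-U^{-1}J\sin m\theta$. Define
\[
\kappa=-\frac{w}{32h^2mS'}\int_0^\theta\wt\mu\,d\theta',\qquad
\alpha=\kappa\sum_{\gamma\in\{\pm1\}^2}\gamma_1\gamma_2\frac{\beta^0_\gamma}{|\beta^0_\gamma|^2}\,e_\gamma,\qquad Q=\Delta\alpha .
\]
As $\wt\mu$ is odd, $\kappa$ is periodic and even. As $\beta^0$ is real and odd, $\alpha$ is a real even wave of order $0$. Let $f_k$ be the even wave with $P_kf_k\equiv QR_k$.

The product $Q\va$ contains only $\gamma\in\{0,\pm2\}^2$. For these, $h^2(\la w-|\zeta|^2)$ is $w+o(1)$ or $-3w+o(1)$. So the same division gives a wave $v$ of order $0$ with $Pv\equiv Q\va$. We put $Z\mu=(Q,f,v)$. It is supported within distance $B^{-3}$ of $I_+$, and $\mc LZ\equiv0$.

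\smallskip\emph{The interaction.} Products of even functions which are supported in $I$ contribute only to $\mc E$. Thus $\mc B(Z\mu,Z\mu)\in\mc E$. Modulo $\mc E$ and negligible terms, $\mc TZ\mu-2\mc B(z_*,Z\mu)$ equals the odd wave
\begin{equation}\label{source}
\big(-(Qg_k+Yf_k)_k,\ v_o,\ 0\big).
\end{equation}
By (c), its part of mean zero can be cancelled by a term $\mc LZ_1\mu$, again modulo $\mc E$ and negligible terms. It remains to compute the mean.

Let $\beta=\Delta^{-1}Y$, $\alpha_1=-2\Delta^{-1}\pa_s\alpha$ and $\alpha_2=-2\Delta^{-1}\pa_s\alpha_1$. Define $\beta_1,\beta_2$ from $\beta$ in the same way. Since $P_kR_k=0$, we have $P_k(\alpha R_k+\alpha_1R_k'+\alpha_2R_k'')=QR_k+O_1$, and likewise for $\beta$. Therefore
\[
f_k=\alpha R_k+\alpha_1R_k'+\alpha_2R_k''+O_3,\qquad g_k=\beta R_k+\beta_1R_k'+\beta_2R_k''+O_3 .
\]
Summing over $k$ gives $\va_o=-U\beta+O_1$. By \eqref{wave}, $\beta=\beta^0+O_{1/2}$, and so
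\begin{equation}\label{pairs}
\alpha_\gamma\beta_{-\gamma}=\gamma_1\gamma_2\kappa+O_{1/2}.
\end{equation}
Furthermore
\[
Qg_k+Yf_k=T_0R_k+T_1R_k'+T_2R_k''+O_1,
\]
where $T_0=\beta\Delta\alpha+\alpha\Delta\beta$ and $T_l=\beta_l\Delta\alpha+\alpha_l\Delta\beta$ for $l=1,2$. The term $\av{T_0}R_k$ is cancelled by an odd potential, which we include in $Z_1\mu$.

The wave $T_1$ has order $-1$, but it is a divergence: $T_1\equiv\operatorname{div}\mathbf t$, where
\[
\mathbf t=\beta_1\nabla\alpha-\alpha\nabla\beta_1+\alpha_1\nabla\beta-\beta\nabla\alpha_1-(2\alpha\beta,0)
\]
has order $0$. So only leading amplitudes are needed. These are
\[
(\alpha_1)_\gamma=2i\zeta_1|\zeta|^{-2}\alpha_\gamma+O_2,\qquad(\alpha_2)_\gamma=-4\zeta_1^2|\zeta|^{-4}\alpha_\gamma+O_3,
\]
and the same for $\beta$. Each of the first four terms of $\mathbf t$ contributes $2\zeta_1\zeta|\zeta|^{-2}\alpha_\gamma\beta_{-\gamma}$ to the mean. Also $\av{v_o}=\av{Q\va_o}/(\la w)+O_1$. Summing over $\gamma\in\{\pm1\}^2$, we obtain, up to $O_1$,
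\begin{gather*}
\av{\mathbf t}=\sum\alpha_\gamma\beta_{-\gamma}\Big(\frac{8\zeta_1\zeta}{|\zeta|^2}-(2,0)\Big),\\
\av{T_2}=\sum\alpha_\gamma\beta_{-\gamma}\frac{8\zeta_1^2}{|\zeta|^2},\qquad
\av{v_o}=U\sum\alpha_\gamma\beta_{-\gamma}.
\end{gather*}
Here $\zeta_1^2$ and $|\zeta|^2$ do not depend on $\gamma$, while $\zeta_1\zeta_2=\gamma_1\gamma_2mS'$. Since $\sum\gamma_1\gamma_2=0$, \eqref{pairs} gives
\[
\av{T_2}=O_{1/2},\qquad\av{v_o}=O_{1/2},\qquad\av{\mathbf t}=(0,\ 32h^2mS'\kappa/w)+O_{1/2}.
\]
Hence $\av{T_1}=-\wt\mu+O_{1/2}$. What is left of \eqref{source} is thus $((\wt\mu R_k')_k,0,0)+O_{1/2}$. Since $\|\mu-\wt\mu\|_{L^2}\le CB^{-3}\|\mu\|_{H^1}$, this equals $\iota\mu+\mc D\mu$ with $\|\mc D\|\le B^{-2}$.
\end{proof}

\noindent{\bf Seventh Step: the nonlinear equations.}
Let $a=h^{K'}$, where $K'$ is chosen last; nothing above depends on it. Let $\chi_2(s)$ be a cut-off which is $1$ for $s\le\rho$ and $0$ for $s\ge\rho+d$. We put $\la_{N+1}=\la$ and $c_{N+1}=a^4$. For $z=(W,u,v)\in\mc X$ we set
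\begin{gather*}
\wh V=V^\flat+\mc M_{1/\wh\La}(V_\tau+W_e)+W_o,\\
\wh\phi_k=\phi_k+u_k\quad(k\le N),\qquad\wh\phi_{N+1}=a(\va+v+a^3\chi_2R^\la).
\end{gather*}
We must solve $(\Delta+\la_kw-\wh V)\wh\phi_k=0$ for $k\le N+1$, together with $\sum\wh\phi_{k,o}=0$. After the equation for $k=N+1$ is divided by $a$, this system reads
\begin{equation}\label{nonlinear}
\mc Lz+a(0,\va_o,0)+a\mc Tz-\mc B(z,z)+\mc N_0(z)=0 .
\end{equation}
The term $\mc N_0$ collects $P_k\phi_k$, $P\va$, the error of the mollification, and the terms with $a^3\chi_2R^\la$. The first three are negligible and supported where $\omega\asymp1$. Also $P(\chi_2R^\la)$ is moderate and supported in $I$. So on the unit ball of $\mc X$, both $\mc N_0$ and its Lipschitz constant are $O(a^3h^{-C})$.

We substitute
\[
z=a(z_*+Z\Pi y)+a^2(\mc Ry+Z_1\Pi y),\qquad y\in\mc Y,
\]
and divide by $a^2$. By \eqref{inverse} and Lemma \ref{bilinear}, equation \eqref{nonlinear} becomes
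\begin{equation}\label{final}
y+\mc D\Pi y+\mc Q(\Pi y)=y_*+\mc N(y),\qquad y_*=\mc B(z_*,z_*)-\mc Tz_* .
\end{equation}
On a ball of given moderate radius, $\mc N$ and its Lipschitz constant are $O(ah^{-C})$ for large $K'$, with $C$ independent of $K'$. Since $\Pi\mc Q=0$ and $\|\Pi\mc D\|=o(1)$, the left-hand side of \eqref{final} has the explicit inverse
\[
\mc G(y')=y'-\mc D\mu-\mc Q(\mu),\qquad\mu=(1+\Pi\mc D)^{-1}\Pi y'.
\]
This is a polynomial with moderate coefficients. If $K'$ is large, then $y'\mapsto y_*+\mc N(\mc G(y'))$ is a contraction of the unit ball centered at $y_*$. We obtain a solution of \eqref{nonlinear} with $\|z\|_{\mc X}\le ah^{-C}$.

We check the conclusions for large $K'$. The bound on $z$, \eqref{radial} and $\la\asymp h^{-2}$ give \eqref{incr} and (C1). They also give $\|\wh\phi_{N+1,o}\|_{L^2}\ge a/2\ge1/\wh\La$. The conditions on $N+1$, $\la_{N+1}$ and $c_{N+1}$ are immediate.

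For $s<\wh\xi$ we have $\wh V=W_o$, $\wh\phi_k-R_k=u_k$ and $\wh\phi_{N+1}-a^4R^\la=av$. There $\omega\ge e^{M/\La}$. Since $CM^2e^{-\La^9}\le e^{-L^{16}}$, condition (C2) follows. Condition (C3) follows from
\[
\|\wh V_e\|_l\le A_l\La^l+A_l\wh\La^l\|V_\tau+W_e\|_0\le A_l\wh\La^l .
\]
Finally, in the linearized operator of the new configuration write $u_{N+1}=av$ and divide the corresponding equation by $a$. The result differs from $\mc L$ by $O(ah^{-C})$ in the unweighted norms. By \eqref{unweighted} it has a moderate right inverse, and (C4) follows. This proves Proposition \ref{step}. \hfill$\blacksquare$

\section{Proof of Theorem 2}

Choose a smooth positive non-decreasing $w$ on $[-1,s_*]$ which equals $e^{2s}$ on $[0,s_0]$ and is constant near both ends. On $[0,s_0]$, let $R^\la$ be the normalized solution of $R''+\la wR=0$ with $R'(-1)=0$. We apply Lemma \ref{limit}, and extend $V$ by zero and $\phi_k$ as radial solutions to $s\ge-1$.

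Next we reflect $w$, $V$ and $\phi_k$ in the circle $s=s_*$. By the Neumann condition, the $\phi_k$ are $H^2$-solutions on the doubled cylinder. The function $V_e$ is smooth there, by the definition of the norms $\|\cdot\|_l$. The regularity argument in the proof of Lemma \ref{limit} then shows that $V$ and $\phi_k$ are smooth across $s=s_*$, and that (iii) persists. Near both ends of the doubled cylinder, $V=0$, $w$ is constant, and $\phi_k$ is radial and satisfies the Neumann condition.

We join $l$ copies of this cylinder end to end. On each copy we choose either $(V,(\phi_k))$ or its mirror image under $\theta\mapsto-\theta$. Every choice gives a smooth potential and smooth Neumann eigenfunctions with the eigenvalues $\la_k$. Their sum $u_0=U$, and their values near the two boundary circles, do not depend on the choice. The $2^l$ potentials $p=V/w$ are distinct, because $V$ is not even.

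The map $x=e^s(\cos\theta,\sin\theta)$ takes the long cylinder to an annulus $\Omega_2$. It takes $w^{-1}(\pa_s^2+\pa_\theta^2)$ to
\[
A=c(|x|)\Delta_x,\qquad c(r)=r^2/w(\log r).
\]
The series $\sum e^{-\la_kt}\phi_k$ now prove the theorem for $n=2$.

For $n\ge3$, the manifold $\Omega_2\times S^{n-2}$ is diffeomorphic to a smooth domain of revolution in $\R^n$. We take the operator $c(|x|)\Delta_x+\Delta_{S^{n-2}}$ and functions which are constant on $S^{n-2}$. In Euclidean coordinates this operator has the form stated in Section 1, and its conormal derivative is a multiple of $\pa_s$. \hfill$\blacksquare$

\section{Concluding remarks}

\noindent{\bf 5.1.}
For smooth positive solutions of \eqref{heat} and $n\ge2$, the three cases now compare as follows.
\begin{enumerate}
\item Case $0<t_0<T$: uniqueness holds for every $A$ and every $\Gamma$ \cite{IY98}.
\item Case $t_0=T$: uniqueness holds for every $A$ and every $\Gamma$ \cite{IY1}.
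\item Case $t_0=0$: uniqueness fails in general, even for $\Gamma=\pa\Omega$.
\end{enumerate}
In case (3) some further assumption is needed, such as a geometric condition or \eqref{decay}. In our examples the two solutions differ at every positive time, by the result for case (1). The difference is carried by the eigenfunctions along rays which never reach the observed set.

\medskip\noindent{\bf 5.2.}
The construction is spectral. In \eqref{series} one can replace $e^{-\la_kt}$ by $\cos(t\sqrt{\la_k})$, by $e^{-i\la_kt}$, or by the Mittag-Leffler function $E_\alpha(-\la_kt^\alpha)$ with $0<\alpha<1$. So the same $p,q,u_0$ serve for the wave equation with zero initial velocity, for the Schr\"odinger equation, and for the time-fractional diffusion equation. In each case the boundary condition is homogeneous and the observation time is infinite.

\medskip\noindent{\bf 5.3.}
For $A=\Delta$ and $n\ge3$, Theorem \ref{th1} gives counterexamples in the cylinders $\Omega\times D$ with $D\subset\R^{n-2}$, whose boundaries have edges. We have not treated $A=\Delta$ in smooth domains of dimension $n\ge3$. Nor do we characterize the triples $(\Omega,A,\Gamma)$ for which uniqueness holds. For example, our method needs trapped rays which stay away from $\Gamma$, and it says nothing about a small arc of the boundary of a disk.

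\end{document}
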